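\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\wt}{\widetilde}
\newcommand{\GapNIS}{\textsc{Gap-NIS}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\Var}{\mathsf{Var}}
\DeclareMathOperator{\Stab}{\mathsf{Stab}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\title{Dimension Reduction by Resampling\\ and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
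We give short, elementary proofs of the dimension reduction theorems of Ghazi,
Kamath \& Raghavendra, with better bounds. They concern two problems.
\begin{enumerate}[(I)]
\item {\bf Noise stability over Gaussian space.} The random projection of Ghazi et
al.\ preserves correlations between arbitrary functions with bounded fourth moment.
The reason is that orthogonal planes have independent images under a Gaussian matrix.
This recovers their theorem for low-degree polynomials, and gives $\eps$-optimal
partitions into $k$ parts in dimension $O(k^2/\eps^2)$.

\item {\bf Non-interactive simulation from discrete sources.} Every protocol with
outputs in $[k]$ can be imitated, up to error $\eps$, using $O(k^2/\eps^2)$ samples
of a finite source, with an explicit constant depending on the source. The players
draw repeatedly from a short list of samples, correct their marginals, and run the
original protocol. Ghazi et al.\ obtained an exponential bound, and Wang (2026) a
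polynomial bound whose exponent depends on the source.
\end{enumerate}
The proof of (II) never leaves the discrete setting. It uses no regularity lemma,
invariance principle, central limit theorem, hypercontractivity or low-degree
approximation.
\end{abstract}

\section{Introduction}

\subsection{Noise Stability over Gaussian Space}

Let $\cG_\rho$ be the law of two standard Gaussians with correlation $\rho$, and let
$\Delta_k\subset\R^k$ be the probability simplex. A function $f:\R^N\to\Delta_k$
describes a randomized partition of Gaussian space into $k$ parts. Its \emph{noise
stability} is $\Stab_\rho(f)=\E\langle f(X),f(Y)\rangle$, where
$(X,Y)\sim\cG_\rho^{\otimes N}$. For $k=2$, halfspaces are the most stable partitions
with given masses \cite{Bor85}. For larger $k$, De, Mossel \& Neeman \cite{DMN17}
gave a computable bound on the dimension needed to come within $\eps$ of the optimum.
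Ghazi, Kamath \& Raghavendra \cite[Theorem 1.1]{GKR} lowered it to
$\exp(\poly(k,\frac1\eps,\frac1{1-\rho}))$. We prove their theorem in the following
form, where $\cR:\R^k\to\Delta_k$ is the nearest-point map and $|\cdot|$ is the
Euclidean norm.

\begin{theorem}[Nearly Optimal Partitions in Low Dimension]\label{thm:stab}
Let $k\ge2$, $\rho\in[0,1)$ and $\eps\in(0,1)$. There are explicit
$n_0=O(k^2/\eps^2)$ and $d_0=O\big(\frac{k}{(1-\rho)\eps}\log\frac k\eps\big)$ with
the following property. For every $N$ and every $f:\R^N\to\Delta_k$, there is a
polynomial $g:\R^{n_0}\to\R^k$ of degree at most $d_0$ such that
$\wt f(a)=\cR(g(a/|a|))$ satisfies
\[
\|\E f-\E\wt f\|_1\le\eps
\qquad\text{and}\qquad
\Stab_\rho(\wt f)\ge\Stab_\rho(f)-\eps .
\]
\end{theorem}

\subsection{Non-Interactive Simulation}

Alice sees $x$ and Bob sees $y$, where $(x,y)\sim\mu^{\otimes N}$ for a
\emph{source} $\mu$ on $\cZ\times\cZ$. Without communicating, each outputs an element
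of $[k]=\{1,\dots,k\}$. Private coins are allowed, so their \emph{strategies} are
functions $A,B:\cZ^N\to\Delta_k$. The joint law of the outputs is the $k\times k$
matrix
\[
J_\mu(A,B):=\E_{(x,y)\sim\mu^{\otimes N}}\big[A(x)B(y)^\top\big].
\]
We use this notation for all $\R^k$-valued functions, and shorten $J_{\cG_\rho}$ to
$J_\rho$. The non-interactive simulation (NIS) problem asks which laws can be
approached in this way. It goes back to G\'acs and K\"orner \cite{GK73}, Wyner
\cite{Wyn75} and Witsenhausen \cite{Wit75}; see \cite{KA16} for the modern
formulation. Its algorithmic version is as follows.

\begin{problem}[\GapNIS, \cite{GKS16,GKR}]
The input is a finite source $\mu$, a family $V$ of laws on $[k]\times[k]$, and
$\eps>0$. Accept if some $J_\mu(A,B)$ is within total variation distance $\eps$ of
$V$. Reject if every $J_\mu(A,B)$ is at distance more than $2\eps$ from $V$.
\end{problem}

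The obstacle to an algorithm is that $N$ is unbounded. The next two subsections
remove it.

\subsection{Simulation from Gaussian Sources}

A randomized transformation of strategies is \emph{oblivious} if the new strategy of
a player depends only on that player's old strategy and on a shared seed. The
following theorem contains \cite[Theorem 1.4]{GKR}, which corresponds to $\eta=\eps$.

\begin{theorem}[Gaussian Sources]\label{thm:gauss}
Let $k\ge2$, $\rho\in[0,1)$ and $\eps,\eta\in(0,1)$, and put
\[
n_0=\Big\lceil\frac{124\,k^2}{\eta\,\eps^2}\Big\rceil,\qquad
d_0=\Big\lceil\frac{4k}{(1-\rho)\eps}\ln\frac{4k}{\eps}\Big\rceil .
\]
For every $N$ there is an oblivious transformation taking $A:\R^N\to\Delta_k$ to a
strategy $\wt A(a)=\cR(A_0(a/|a|))$, where $A_0:\R^{n_0}\to\R^k$ is a polynomial of
degree at most $d_0$. For all strategies $A,B$, with probability at least $1-\eta$,
\[
\dTV\big(J_\rho(\wt A,\wt B),\,J_\rho(A,B)\big)\le\eps .
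\]
Both players apply the same map, so $A=B$ implies $\wt A=\wt B$.
\end{theorem}

\subsection{Simulation from Discrete Sources}

For finite $\cZ$, let $\alpha$ be the smallest nonzero probability in $\mu$, and let
$\rho$ be the maximal correlation of $\mu$ (see Section~\ref{sec:prelim}). The next
theorem is our main result. It is \cite[Theorem 1.5]{GKR}, with a polynomial in place
of their bound $\exp(\poly(k,\frac1\eps,\frac1{1-\rho},\log\frac1\alpha))$.

\begin{theorem}[Discrete Sources]\label{thm:discrete}
Let $\mu$ be a finite source with $\rho<1$, let $k\ge2$ and $\eps\in(0,1)$, and put
\[
n_0=\Big\lceil\frac{3k^2}{\alpha^3(1-\rho)^2\,\eps^2}\Big\rceil .
\]
For every $N$ and all $A,B:\cZ^N\to\Delta_k$, there are
$\wt A,\wt B:\cZ^{n_0}\to\Delta_k$ such that
\[
\dTV\big(J_\mu(\wt A,\wt B),\,J_\mu(A,B)\big)\le\eps .
\]
If $\rho=1$, the same holds with $n_0=\lceil\alpha^{-1}\ln(k^2/\eps)\rceil$.
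\end{theorem}

Exhaustive search then gives \cite[Theorem 1.6]{GKR} with one exponential fewer. As
is implicit there, we assume that the distance from a given law to $V$ can be
evaluated.

\begin{corollary}[Decidability]\label{cor:decide}
\GapNIS{} is decidable. For $\rho<1$ the running time is at most
$\exp\exp(\poly(k,\frac1\eps,\frac1{1-\rho},\frac1\alpha))$.
\end{corollary}

\subsection{Dimension Reduction over Gaussian Space}

Let $M$ be an $N\times D$ matrix of independent standard Gaussians. For a function
$A$ on $\R^N$, Ghazi et al.\ define a function on $\R^D$ by
\[
A_M(a):=A\big(Ma/|a|\big).
\]
They analyze this map for low-degree multilinear polynomials. We show that a fourth
moment is all it needs, uniformly in $\rho$. Below, $\|\cdot\|_F$ is the Frobenius
norm and $\|A\|_p=(\E|A|^p)^{1/p}$.

\begin{theorem}[Dimension Reduction]\label{thm:dimred}
Let $\rho\in[0,1]$ and $D\ge2$, and let $A,B:\R^N\to\R^k$ have finite fourth moments.
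Then
\[
\E_M\big\|J_\rho(A_M,B_M)-J_\rho(A,B)\big\|_F^2\;\le\;
\frac{124}{D}\,\|A\|_4^2\,\|B\|_4^2 .
\]
\end{theorem}

Write $\dist(A)=\|\cR(A)-A\|_2$ for the distance to the simplex, as in
\cite[Proposition 3.2]{GKR}. We deduce \cite[Theorems 1.7 and 3.1]{GKR}, without
their assumption of multilinearity, and with $O(9^d/\delta^3)$ in place of
$d^{O(d)}/\delta^4$.

\begin{corollary}[Low-Degree Polynomials]\label{cor:poly}
Let $\rho\in[0,1]$, $\delta\in(0,1)$ and $D\ge2000\cdot9^d/\delta^3$. Let
$A,B:\R^N\to\R^k$ be polynomials of degree at most $d$.
\begin{enumerate}[(i)]
\item If $\|A\|_2,\|B\|_2\le2$, then with probability at least $1-\delta$, every entry
of $J_\rho(A_M,B_M)-J_\rho(A,B)$ has absolute value less than $\delta$.
\item If $\dist(A),\dist(B)\le\delta$, then with probability at least $1-3\delta$, the
conclusion of (i) holds and also $\dist(A_M),\dist(B_M)\le\sqrt\delta$.
\end{enumerate}
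\end{corollary}

\subsection{Related Work and Sources of Ideas}

\textbf{Decidability.} Ghazi, Kamath \& Sudan \cite{GKS16} decided \GapNIS{} for
$k=2$, and De, Mossel \& Neeman \cite{DMN18} did so for all $k$. Both works pass to
Gaussian space through a regularity lemma and an invariance principle.

\textbf{Exact dimension bounds.} By variational methods, Heilman and Tarter showed
that optimally stable partitions are $(k-1)$-dimensional \cite{HT21}, and that
$k^2-1$ Gaussian samples generate every simulable law \cite{HT22}. As existence
statements, these are stronger than the dimension bounds in Theorems~\ref{thm:stab}
and~\ref{thm:gauss}. They do not provide an oblivious transformation, and for discrete
sources \cite{HT22} still uses the invariance principle.

\textbf{Borrowed ideas.} From \cite{GKR} we take the map $A\mapsto A_M$, the
observation that $Ma/|a|$ is exactly Gaussian, and the plan of bounding a mean and a
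variance over a shared seed. The smoothing and rounding in Section~\ref{sec:gauss}
and the search in Appendix~\ref{app:decide} also follow that paper. Drawing from an
empirical distribution is Efron's bootstrap \cite{Efr79}. Writing a statistic as a
mixture of averages of independent terms is Hoeffding's device for $U$-statistics
\cite[Section 5]{Hoe63}. Lemma~\ref{lem:close} is a perturbative form of
Witsenhausen's tensorization of maximal correlation \cite{Wit75}, close in spirit to
\cite[Lemma 6.1]{Mos10}. Lemma~\ref{lem:seed} is a relative of the variance drop
lemma \cite{MB07}.

\subsection{Comparison with the Proofs of Ghazi et al.\ and of Wang}

In \cite{GKR}, a discrete protocol is smoothed, regularized and moved to Gaussian
space. There it is smoothed again, made multilinear, projected and rounded. After one
more smoothing and multilinearization it is moved back. The projection itself is
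analyzed by computing moments of monomials.

Wang \cite{Wan26} recently proved a polynomial bound,
$n_0\le C_\mu(k/\eps)^{c_\mu}$, with an exponent depending on the source. The proof
uses an averaged regularity lemma, a transfer to Gaussian space by moment lifting, a
normalized Gaussian projection, and a simulation of the remaining Gaussians by source
samples. In particular, Wang already projects simplex-valued functions, into
dimension $O_\mu((k^2/\eps)^4)$, so we claim no priority for a polynomial bound in the
Gaussian case. That paper also has structural results for binary outputs, which we do
not address.

Our proof of Theorem~\ref{thm:discrete} has one transformation, analyzed by two short
inductions in finite-dimensional linear algebra. It does not use
Theorem~\ref{thm:gauss}, and it gives the exponent $2$ for every source.

\subsection{Proof Outline}

\paragraph{Discrete sources.} The players hold $n$ samples and must supply $N\gg n$
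samples to $A$ and $B$. They pick $N$ shared random positions in $[n]$ and read their
samples there. Given the $n$ samples, this produces i.i.d.\ pairs from the empirical
distribution, which is within about $n^{-1/2}$ of $\mu$. That alone is not enough,
since a player with $N$ samples can detect the error in her own marginal. But she
knows this error and can remove it with private coins. Once both marginals are exact,
the remaining error does not grow with $N$ (Lemma~\ref{lem:close}). Finally, the
output law hardly depends on the shared positions (Lemma~\ref{lem:seed}), so they can
be fixed.

\paragraph{Gaussian sources.} For fixed $a$ and $b$, the vectors $Ma/|a|$ and $Mb/|b|$
are standard Gaussians whose correlation is the cosine of the angle between $a$ and
$b$. This determines the mean of $J_\rho(A_M,B_M)$. They depend on $M$ only through
its action on one random plane, and $\R^D$ contains $\lfloor D/2\rfloor$ orthogonal
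planes. This bounds the variance.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:dimred}
and~\ref{sec:gauss} treat Gaussian space, with one lemma proved in
Appendix~\ref{app:gauss}. Section~\ref{sec:discrete} treats discrete sources, with two
lemmas proved in Appendix~\ref{app:discrete}. A reader interested only in
Theorem~\ref{thm:discrete} for $\rho<1$ needs just Sections~\ref{sec:prelim-prob}
and~\ref{sec:discrete} and Appendix~\ref{app:discrete}. Appendix~\ref{app:decide}
covers decidability and the degenerate case $\rho=1$, where the bounds of \cite{GKR}
on $n_0$ and $d_0$ are infinite.

\section{Preliminaries}\label{sec:prelim}

\subsection{Joint Distributions and Vector-Valued Functions}\label{sec:prelim-prob}

The marginals of $\mu$ are $\mu_A$ and $\mu_B$. Norms of Alice's and Bob's functions
are taken under these marginals or their powers. The \emph{maximal correlation}
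$\rho(\mu)$ is the supremum of $\E_\mu[f(x)g(y)]$ over mean-zero $f,g$ with
$\|f\|_2,\|g\|_2\le1$.

A strategy has $|A|\le1$ everywhere, so $\|A\|_2\le\|A\|_4\le1$. For laws $J,J'$ on
$[k]\times[k]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tv}
\dTV(J,J')\le\tfrac k2\,\|J-J'\|_F .
\end{equation}
If the $(i,j)$ entry of a matrix is at most $\beta\|A_i\|_2\|B_j\|_2$ in absolute
value for all $i,j$, then its Frobenius norm is at most $\beta\|A\|_2\|B\|_2$. For
example, $\|J_\mu(A,B)\|_F\le\|A\|_2\|B\|_2$. For a random matrix $F$ we write
$\Var F=\E\|F-\E F\|_F^2$. Then for every fixed matrix $J$,
\begin{equation}\label{eq:bv}
\E\|F-J\|_F^2=\|\E F-J\|_F^2+\Var F .
\end{equation}

\subsection{Hermite Analysis}

We use the following textbook facts \cite{Jan97,OD14}. A square-integrable function
on Gaussian space expands as $f=\sum_\sigma\hat f(\sigma)H_\sigma$ in the orthonormal
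Hermite polynomials, where $H_\sigma$ has degree $|\sigma|$. For $r\in[-1,1]$ and
$(X,Y)\sim\cG_r^{\otimes N}$, the operator $U_rf(X)=\E[f(Y)\mid X]$ multiplies
$H_\sigma$ by $r^{|\sigma|}$. Hence
$\E[f(X)g(Y)]=\sum_\sigma r^{|\sigma|}\hat f(\sigma)\hat g(\sigma)$, and by
Cauchy--Schwarz,
\begin{equation}\label{eq:hermite}
\|J_r(A,B)-J_\rho(A,B)\|_F\le\omega(r,\rho)\,\|A\|_2\|B\|_2,
\qquad\text{where }\ \omega(r,\rho):=\sup_{d\ge0}|r^d-\rho^d| .
\end{equation}
For $0\le\rho<1$, the identity $r^d-\rho^d=(r-\rho)\sum_{i<d}\rho^ir^{d-1-i}$ shows
that
\begin{equation}\label{eq:omega}
\omega(r,\rho)\le\min\Big\{2,\ \frac{|r-\rho|}{1-\rho}\Big\}.
\end{equation}
Corollary~\ref{cor:poly}, and nothing else, also uses Gaussian hypercontractivity
\cite[Theorem 5.10]{Jan97}: a real polynomial $p$ of degree at most $d$ satisfies
$\|p\|_4\le3^{d/2}\|p\|_2$.

\section{Dimension Reduction for Functions over Gaussian Space}\label{sec:dimred}

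Let $A,B,\rho,D$ be as in Theorem~\ref{thm:dimred}, and put $F(M)=J_\rho(A_M,B_M)$.
The following lemma is proved in Appendix~\ref{app:gauss}.

\begin{lemma}[Mean and Variance]\label{lem:meanvar}
We have
\[
\big\|\E_MF-J_\rho(A,B)\big\|_F\le\frac{11}{\sqrt D}\,\|A\|_2\|B\|_2
\qquad\text{and}\qquad
\Var_MF\le\frac{\|A\|_4^2\,\|B\|_4^2}{\lfloor D/2\rfloor}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dimred}]
Combine Lemma~\ref{lem:meanvar} with \eqref{eq:bv}, using $\|\cdot\|_2\le\|\cdot\|_4$
and $\lfloor D/2\rfloor\ge D/3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
(i) By the triangle inequality in $L^2$ and hypercontractivity,
$\|A\|_4^2\le\sum_i\|A_i\|_4^2\le3^d\|A\|_2^2\le4\cdot3^d$, and likewise for $B$. The
bound in Theorem~\ref{thm:dimred} is therefore at most $1984\cdot9^d/D\le\delta^3$.
Apply Markov's inequality.

(ii) Here $\|A\|_2,\|B\|_2\le1+\delta$, so (i) applies. For each $a\ne0$ the vector
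$Ma/|a|$ is standard Gaussian, so $\E_M\dist(A_M)^2=\dist(A)^2\le\delta^2$. By
Markov's inequality, $\dist(A_M)>\sqrt\delta$ with probability at most $\delta$. The
same holds for $B$, and a union bound finishes the proof.
\end{proof}

\section{Simulation from Correlated Gaussians}\label{sec:gauss}

If $A$ and $B$ are strategies, then so are $A_M$ and $B_M$.
Theorem~\ref{thm:dimred} and \eqref{eq:tv} give, for every $\rho\in[0,1]$,
\begin{equation}\label{eq:gaussnis}
\E_M\,\dTV\big(J_\rho(A_M,B_M),J_\rho(A,B)\big)^2\le\frac{31k^2}{D}.
\end{equation}
This is already an oblivious reduction of the dimension. It remains only to put the
new strategies in polynomial form.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $\theta=(1-\rho)\eps/(4k)$ and $\tau=1-\theta$, so that
$\tau^{d_0}\le e^{-\theta d_0}\le\eps/(4k)$. Put $A'=U_\tau A$, which is again a
strategy. Let $P$ be the part of its Hermite expansion of degree at most $d_0$, and
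put $A''=\cR\circ P$. Define $B'$ and $B''$ in the same way.

We have $J_\rho(A',B')=J_{\tau^2\rho}(A,B)$. By \eqref{eq:hermite} and
\eqref{eq:omega}, this is within $2\theta/(1-\rho)=\eps/(2k)$ of $J_\rho(A,B)$ in
Frobenius norm. Nearest-point projection onto a convex set is $1$-Lipschitz, and $\cR$
fixes the values of $A'$. Hence
\[
\|A''-A'\|_2\le\|P-A'\|_2\le\tau^{d_0}\le\eps/(4k),
\]
and likewise for $B$. By bilinearity,
$\|J_\rho(A'',B'')-J_\rho(A',B')\|_F\le\eps/(2k)$. Now \eqref{eq:tv} shows that
$J_\rho(A'',B'')$ is within total variation distance $\eps/2$ of $J_\rho(A,B)$.

Take $D=n_0$, $\wt A=(A'')_M$ and $\wt B=(B'')_M$. By \eqref{eq:gaussnis} and
Markov's inequality, this moves the output law by more than $\eps/2$ with probability
at most $124k^2/(n_0\eps^2)\le\eta$. Finally, $\wt A(a)=\cR(A_0(a/|a|))$ for the
polynomial $A_0(u)=P(Mu)$, which depends only on $A$ and $M$.
\end{proof}

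\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Apply Theorem~\ref{thm:gauss} to $A=B=f$ with error $\eps/2$ and $\eta=1/2$, and fix a
successful seed. The vector $\E f$ is a marginal of $J_\rho(f,f)$, and
$\Stab_\rho(f)$ is the mass of its diagonal. So the first moves by at most $\eps$ in
$\ell_1$, and the second by at most $\eps/2$.
\end{proof}

\section{Simulation from Finite Sources}\label{sec:discrete}

We prove Theorem~\ref{thm:discrete} for $\rho<1$ from two lemmas, both proved in
Appendix~\ref{app:discrete}. The first compares two sources that have exactly the same
marginals. Its bound is independent of $N$.

\begin{lemma}[Nearby Sources Give Nearby Outputs]\label{lem:close}
Let $\mu$ and $\pi$ be finite sources with the same marginals, and let
$\rho=\rho(\mu)<1$. Suppose that
$|\E_\pi[f(x)g(y)]-\E_\mu[f(x)g(y)]|\le\delta\|f\|_2\|g\|_2$ for all
$f,g:\cZ\to\R$. Then for every $N$ and all $A,B:\cZ^N\to\R^k$,
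\[
\|J_\pi(A,B)-J_\mu(A,B)\|_F\le\frac{\delta}{1-\rho}\,\|A\|_2\|B\|_2 .
\]
\end{lemma}

The second lemma allows us to fix the seed. For $w\in\Omega^n$ and $h\in[n]^N$, write
$w\circ h=(w_{h_1},\dots,w_{h_N})$.

\begin{lemma}[The Seed Hardly Matters]\label{lem:seed}
Let $w_1,\dots,w_n$ be i.i.d.\ in a set $\Omega$ of size $m$, where $n\ge2$, and let
$h\in[n]^N$ be uniform and independent of $w$. For any
$G:\Omega^n\times\Omega^N\to\R$, the function $F(h)=\E_wG(w,w\circ h)$ satisfies
\[
\Var_hF\le\frac{m-1}{n-1}\,\E_{w,h}\big[G(w,w\circ h)^2\big].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:discrete} for $\rho<1$]
Let $n=n_0$. Let $\Omega$ be the support of $\mu$, so that
$m=|\Omega|\le1/\alpha$. The players hold $w=(x,y)\sim\mu^{\otimes n}$. Write
$\hat\mu_w$ for the empirical distribution of the $n$ pairs $(x_j,y_j)$, and
$\hat\mu_x,\hat\mu_y$ for its marginals.

\paragraph{The transformation.} Alice \emph{corrects} a letter $z$ occurring in $x$ as
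follows. She keeps it with probability $\min\{1,\mu_A(z)/\hat\mu_x(z)\}$. Otherwise
she replaces it by a letter drawn with probability proportional to
$(\mu_A-\hat\mu_x)_+$. This is the usual maximal coupling: if $z\sim\hat\mu_x$, then
the result has law exactly $\mu_A$, and it differs from $z$ with probability
$\dTV(\hat\mu_x,\mu_A)$.

The seed is a uniform $h\in[n]^N$. For each $\ell\in[N]$, Alice obtains $X_\ell$ by
correcting $x_{h_\ell}$ with fresh private coins. Bob obtains $Y_\ell$ from
$y_{h_\ell}$ in the same way, using $\hat\mu_y$ and $\mu_B$. Averaging over the
private coins only, set
\[
A_h(x)=\E\,A(X_1,\dots,X_N),\qquad B_h(y)=\E\,B(Y_1,\dots,Y_N).
\]
These are strategies on $\cZ^n$. Let $F(h)=J_\mu(A_h,B_h)$.

\paragraph{Mean bound.} Fix $w$, and let $h$ and the coins be random. The pairs
$(X_\ell,Y_\ell)$ are then i.i.d., and their common law $\pi_w$ has marginals exactly
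$\mu_A$ and $\mu_B$. Therefore
\[
\E_hF=\E_wJ_{\pi_w}(A,B).
\]
Before correction each pair has law $\hat\mu_w$. Each player changes it with
probability at most $\dTV(\hat\mu_w,\mu)$, so
$\|\pi_w-\mu\|_1\le3\|\hat\mu_w-\mu\|_1$. Each $\hat\mu_w(s)$ has mean $\mu(s)$ and
variance at most $\mu(s)/n$. Hence
\[
\E_w\|\pi_w-\mu\|_1\le3\sum_{s\in\Omega}\sqrt{\mu(s)/n}\le3\sqrt{m/n}
\le\frac{3}{\sqrt{\alpha n}} .
\]
On the support of either marginal, every function satisfies
$|f|\le\|f\|_2/\sqrt\alpha$. So Lemma~\ref{lem:close} applies to $\pi_w$ with
$\delta=\|\pi_w-\mu\|_1/\alpha$. Averaging over $w$,
\[
\big\|\E_hF-J_\mu(A,B)\big\|_F\le\frac{3}{\alpha^{3/2}(1-\rho)\sqrt n}.
\]

\paragraph{Variance bound.} We have $F(h)=\E_w[A_h(x)B_h(y)^\top]$. The matrix inside
the expectation is a function of $w$ and $w\circ h$, and its Frobenius norm is at most
$1$. Applying Lemma~\ref{lem:seed} to each entry and summing,
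\[
\Var_hF\le\frac{m-1}{n-1}\le\frac{2}{\alpha n}.
\]

\paragraph{Fixing the seed.} By \eqref{eq:tv} and \eqref{eq:bv},
\[
\E_h\,\dTV\big(F(h),J_\mu(A,B)\big)^2
\le\frac{k^2}{4}\cdot\frac{9+2}{\alpha^3(1-\rho)^2\,n}\le\eps^2 .
\]
So some $h$ achieves distance at most $\eps$. Take $\wt A=A_h$ and $\wt B=B_h$.
\end{proof}

\noindent{\bf Remark.} This transformation is also oblivious. By Markov's inequality,
with $n\ge n_0/\eta$ samples a random seed succeeds with probability at least
$1-\eta$.

\appendix

\section{Proof of the Gaussian Mean and Variance Bounds}\label{app:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:meanvar}]
Let $(a,b)\sim\cG_\rho^{\otimes D}$ and $r=\langle a,b\rangle/(|a||b|)$. Let $O$ be an
independent, uniformly random orthogonal $D\times D$ matrix. For
$1\le\ell\le t:=\lfloor D/2\rfloor$, put
\[
u_\ell=Oe_{2\ell-1},\qquad
v_\ell=O\big(r\,e_{2\ell-1}+\sqrt{1-r^2}\;e_{2\ell}\big).
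\]
By rotation invariance, each pair $(u_\ell,v_\ell)$ has the same law as
$(a/|a|,b/|b|)$. Therefore
\[
F(M)=\E_{r,O}Z,\qquad\text{where }\
Z=\frac1t\sum_{\ell=1}^tA(Mu_\ell)\,B(Mv_\ell)^\top .
\]
Fix $r$ and $O$. Then $MO$ is a standard Gaussian matrix, and $(Mu_\ell,Mv_\ell)$
involves only its columns $2\ell-1$ and $2\ell$. So these $t$ pairs are independent,
each with law $\cG_r^{\otimes N}$. It follows that $\E_MZ=J_r(A,B)$ and, by
Cauchy--Schwarz,
\[
\Var_MZ\le\frac1t\,\E_M\big[|A(Mu_1)|^2\,|B(Mv_1)|^2\big]
\le\frac{\|A\|_4^2\|B\|_4^2}{t}.
\]

\paragraph{Variance bound.} Since $F-\E_MF=\E_{r,O}[Z-\E_MZ]$, Jensen's inequality
gives $\Var_MF\le\E_{r,O}\Var_MZ$, as required.

\paragraph{Mean bound.} We have $\E_MF=\E_rJ_r(A,B)$. By \eqref{eq:hermite}, it
suffices to show that $\omega=\omega(r,\rho)$ has mean at most $11/\sqrt D$. If
$\rho=1$, then $r=1$ and $\omega=0$. Otherwise put $s=(1-r)/(1-\rho)$ and
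$R=|a||b|/D$. By \eqref{eq:omega}, $\omega\le\min\{2,|s-1|\}$, so
\begin{equation}\label{eq:split}
\omega=\omega R+\omega(1-R)\le|Rs-R|+2|R-1|\le|Rs-1|+3|R-1| .
\end{equation}
A standard Gaussian $z\in\R^D$ has $\Var(|z|^2)=2D$, so
$\E\big||z|^2/D-1\big|\le\sqrt{2/D}$. Since $R$ lies between $|a|^2/D$ and $|b|^2/D$,
we get $\E|R-1|\le2\sqrt{2/D}$.

Next, $z=(a-b)/\sqrt{2(1-\rho)}$ is a standard Gaussian independent of $a+b$. The
identity $2|a||b|(1-r)=|a-b|^2-(|a|-|b|)^2$ gives
\[
DRs=|z|^2-\xi,\qquad\text{where }\
0\le\xi=\frac{(|a|-|b|)^2}{2(1-\rho)}
=\frac{\langle z,a+b\rangle^2}{(|a|+|b|)^2}
\le\frac{\langle z,a+b\rangle^2}{|a+b|^2}.
\]
The last expression has mean $1$, so $\E|Rs-1|\le\sqrt{2/D}+1/D$. By
\eqref{eq:split}, $\E\omega\le7\sqrt{2/D}+1/D\le11/\sqrt D$.
\end{proof}

\section{Proofs of the Resampling Lemmas}\label{app:discrete}

Both proofs are inductions on $N$. Each splits a function into two orthogonal parts:
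its average over the first variable, and a remainder with mean zero in that variable.
We use that the operator norm satisfies $\|S\otimes T\|=\|S\|\,\|T\|$.

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Define $T,S:L^2(\mu_B)\to L^2(\mu_A)$ by $Tg(x)=\E_\mu[g(y)\mid x]$ and
$Sg(x)=\E_\pi[g(y)\mid x]$. Since $\mu$ and $\pi$ have the same marginals, both
operators are contractions, send $1$ to $1$, and send mean-zero functions to mean-zero
functions. Their restrictions $T_0,S_0$ to mean-zero functions satisfy $\|T_0\|=\rho$
and $\|S_0-T_0\|\le\delta$.

Let $E_N=S^{\otimes N}-T^{\otimes N}$. The $(i,j)$ entry of $J_\pi(A,B)-J_\mu(A,B)$ is
$\langle A_i,E_NB_j\rangle$, so it suffices to show that $\|E_N\|\le\delta/(1-\rho)$.
Split the domain and the range along the first variable. Then $E_N$ is the orthogonal
direct sum of $E_{N-1}$ and
\[
S_0\otimes S^{\otimes(N-1)}-T_0\otimes T^{\otimes(N-1)}
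=(S_0-T_0)\otimes S^{\otimes(N-1)}+T_0\otimes E_{N-1}.
\]
Hence $\|E_N\|\le\max\{\|E_{N-1}\|,\ \delta+\rho\|E_{N-1}\|\}$. As $E_0=0$, the claim
follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seed}]
Give $[n]$ the uniform measure. Let $P_w$ be the orthogonal projection of $L^2([n])$
onto the functions of the form $j\mapsto\varphi(w_j)$. It fixes constants and has rank
at most $m$. The law of $w$ is invariant under permutations of $[n]$, so the matrix
$\E_wP_w$ has equal diagonal entries and equal off-diagonal entries. It therefore acts
on mean-zero functions as a scalar $\lambda$. Taking traces, $1+(n-1)\lambda\le m$.

We claim that every mean-zero $f\in L^2([n]^N)$ satisfies
\begin{equation}\label{eq:drop}
\E_w\|P_w^{\otimes N}f\|_2^2\le\lambda\|f\|_2^2 .
\end{equation}
This is trivial for $N=0$. For $N\ge1$, split $f=f'+f''$ along the first variable.
The operator $P_w^{\otimes N}$ preserves this orthogonal splitting, so the two parts
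can be treated separately. The average $f'$ is a mean-zero function of $N-1$
variables and is covered by induction. For $f''$, dropping the projections on all but
the first variable can only increase the norm, so
\[
\E_w\|P_w^{\otimes N}f''\|_2^2\le\E_w\|(P_w\otimes I)f''\|_2^2
=\big\langle f'',\,((\E_wP_w)\otimes I)f''\big\rangle=\lambda\|f''\|_2^2 .
\]
This proves \eqref{eq:drop}.

Now let $f=F-\E F$ and $G_w(h)=G(w,w\circ h)$. The range of $P_w^{\otimes N}$ consists
of the functions of $w\circ h$, so it contains $G_w$. By Cauchy--Schwarz and
\eqref{eq:drop},
\[
\|f\|_2^2=\langle f,F\rangle=\E_w\langle f,G_w\rangle
=\E_w\langle P_w^{\otimes N}f,G_w\rangle
\le\sqrt\lambda\,\|f\|_2\,\big(\E_w\|G_w\|_2^2\big)^{1/2}.
\]
Thus $\Var F=\|f\|_2^2\le\lambda\,\E_w\|G_w\|_2^2$, with $\lambda\le(m-1)/(n-1)$.
\end{proof}

\section{Perfect Correlation and Decidability}\label{app:decide}

\begin{proof}[Proof of Theorem~\ref{thm:discrete} for $\rho=1$]
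The supremum defining $\rho$ is attained, so $f(x)=g(y)$ almost surely for some
nonconstant $f$ and $g$. Each sample thus gives the players a common bit that takes
both values with probability at least $\alpha$. From $n_0$ samples they get a common
string whose atoms have mass at most $e^{-\alpha n_0}\le\eps/k^2$. Lay these atoms end
to end along $[0,1)$. Also cut $[0,1)$ into $k^2$ half-open intervals whose lengths
are the entries of $J_\mu(A,B)$. The players output the pair labelling the interval
that contains the left end of their atom. Each of the $k^2$ probabilities is then
correct to within $\eps/k^2$.
\end{proof}

\noindent{\bf Remark.} Theorem~\ref{thm:stab} also holds for $\rho=1$, with $n_0=2$
and $d_0=\poly(k/\eps)$. Cut the unit circle into $k$ arcs with measures
$\E f_1,\dots,\E f_k$, and let $g_i$ be the $d$-th Fej\'er mean of the indicator of
the $i$-th arc. Then $g$ is a polynomial of degree at most $d$ that maps the circle to
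$\Delta_k$, and $\E g=\E f$. The $j$-th Fourier coefficient of an arc has modulus at
most $1/|j|$, so Parseval's identity gives
\[
\E|g|^2\ge1-k\sum_{j\ne0}\frac{\min\{1,2|j|/d\}}{j^2}
=1-O\Big(\frac{k\log d}{d}\Big),
\]
while $\Stab_1(f)\le1$.

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
Take $n_0$ from Theorem~\ref{thm:discrete} with error $\eps/3$, and let
$L=\lceil6k/\eps\rceil$. Enumerate all pairs of strategies on $n_0$ samples whose
values have coordinates in $\frac1L\mathbb Z$. Accept if some pair has output law
within $3\eps/2$ of $V$.

Every point of $\Delta_k$ is within total variation distance $\eps/12$ of such a grid
point, so moving both strategies to the grid changes the output law by at most
$\eps/6$. On a yes-instance, some enumerated pair is therefore within
$\eps+\eps/3+\eps/6=3\eps/2$ of $V$. On a no-instance, every pair is farther than
$2\eps$. Each marginal of $\mu$ has at most $1/\alpha$ letters in its support, so
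there are at most $(L+1)^{2k\alpha^{-n_0}}$ pairs to examine. This gives the stated
running time.
\end{proof}

\end{document}
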